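\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Central Limit Theorem for Local Linear Statistics in Classical
Compact Groups by One Integration by Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Soshnikov's central limit theorem for local linear
statistics of Haar distributed unitary, orthogonal and symplectic matrices, at
all mesoscopic scales. Starting from Weyl's density, it uses the Pythagorean
theorem and one integration by parts. No moment of order higher than two is
computed.
\end{abstract}

\section{Introduction}

Consider a Haar distributed element of $U(n)$ with eigenvalues
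$e^{i\theta_1},\dots,e^{i\theta_n}$, $\theta_j\in[-\pi,\pi)$. By Weyl's formula
[We], the angles have density
\begin{equation}\label{weyl}
\frac1{n!}\prod_{j<k}|e^{i\theta_j}-e^{i\theta_k}|^2
\end{equation}
with respect to $\prod_j d\theta_j/2\pi$. All $L^2$ norms and inner products
below are taken with these normalized measures. For a real function $f$ on the
circle we write
\[
S_n(f)=\sum_{j=1}^n f(\theta_j),\qquad
\hat f(k)=\int_{-\pi}^{\pi}f(\theta)e^{-ik\theta}\frac{d\theta}{2\pi}.
\]
Local statistics are built from a real Schwartz function $g$ and a scale
$L=L_n$ with
\begin{equation}\label{scale}
L\to\infty,\qquad L/n\to0 .
\end{equation}
The function $g(L\,\cdot)$, wrapped around the circle, is
$g_L(\theta)=\sum_{p\in\Z}g(L(\theta+2\pi p))$. We put
\[
\hat g(t)=\frac1{\sqrt{2\pi}}\int_\R g(x)e^{-itx}dx,\qquad
\sigma^2=\frac1{2\pi}\int_\R|t|\,|\hat g(t)|^2dt .
\]

For a fixed smooth $f$, the asymptotic normality of $S_n(f)$ is a form of the
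strong Szeg\H o theorem [Sz]; see also [Jo1], [D-S]. The local version is due to
Soshnikov [So].

\medskip
\noindent{\bf Theorem 1.} {\it Under \eqref{scale},
$ES_n(g_L)=\frac{n}{2\pi L}\int_\R g(x)dx$, and $S_n(g_L)-ES_n(g_L)$ converges
in distribution to $\cN(0,\sigma^2)$.}

\medskip
\noindent{\bf Remark 1.} In [So] the statistic is written $\sum_jg(L\theta_j)$.
The exact formula for the mean given there, and the Fourier computation in the
proof, correspond to reading $g(L\,\cdot)$ as $g_L$. One may instead take the
sum literally, with $\theta_j\in[-\pi,\pi)$. We show in \S5 that the same limit
then holds if and only if $(g(\pi L)-g(-\pi L))^2\log n\to0$. This is automatic
if $g$ is even or compactly supported, or if $L\ge(\log n)^\varepsilon$ for
some $\varepsilon>0$.

\medskip
The proof in [So] computes all cumulants and shows, by a combinatorial identity,
that those of order three and higher vanish in the limit. The shortest later
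route known to us is the criterion of Diaconis and Evans [D-E]. It truncates the
Fourier series and applies the method of moments, using the joint moments of
all orders of the traces of powers. These come from character theory [D-S], or
from a recursion [P-V]. Operator methods are also available [B-O], [B-D].
Recent elementary treatments of the global case include [K-R] and [Li].

Closest to our argument are the proofs by loop equations and by Stein's method.
Both produce a remainder that is quadratic in the empirical measure, and the
main work is to bound it. Lambert [La], following Johansson [Jo2], does so with
rigidity estimates, for all circular $\beta$-ensembles, when
$L(\log n)^3/n\to0$. Fulman [F], D\"obler and Stolz [Do-St] and Webb [Wb] use
formulas for fourth moments of traces.

We never expand this remainder. The density \eqref{weyl} is the squared modulus
of a determinant, and the remainder comes from letting a first order
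differential operator act on the rows of that determinant. Its size can
therefore be read off from the following lemma, which also gives the only mean
and variance that we need.

\medskip
\noindent{\bf Lemma 1.} {\it Let $(\phi_m)$ be an orthonormal basis of
$L^2[-\pi,\pi]$, let $I$ be a set of $n$ indices, and let
$\Psi=(n!)^{-1/2}\det(\phi_m(\theta_j))_{m\in I,\,1\le j\le n}$. Let $B$ be a
linear operator with $B\phi_m=\sum_l b_{lm}\phi_l\in L^2$ for $m\in I$, and let
$B_j$ denote $B$ acting in the variable $\theta_j$. Then $\|\Psi\|=1$ and
\begin{equation}\label{pyth}
\sum_{j=1}^nB_j\Psi=\Big(\sum_{m\in I}b_{mm}\Big)\Psi+R,\qquad
R\perp\Psi,\qquad \|R\|^2=\sum_{m\in I,\ l\notin I}|b_{lm}|^2 .
\end{equation}}

For $U(n)$ we take
\begin{equation}\label{basis}
\phi_m(\theta)=e^{im\theta},\quad m\in\tfrac{n+1}2+\Z,\qquad
I=\{m:|m|<n/2\}.
\end{equation}
By Vandermonde's formula, \eqref{weyl} is then $|\Psi|^2$. Let $B$ be
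multiplication by a real $u\in L^2$, so that $b_{lm}=\hat u(l-m)$. Exactly
$\min(|k|,n)$ indices $m\in I$ have $m+k\notin I$. Hence \eqref{pyth} gives the
familiar formulas
\begin{equation}\label{var}
ES_n(u)=n\hat u(0),\qquad \Var S_n(u)=\sum_k\min(|k|,n)\,|\hat u(k)|^2 .
\end{equation}
One more choice of $B$ gives the central limit theorem.

\medskip
\noindent{\bf Main Lemma.} {\it Let $f$ be a smooth real function on the circle.
Put $X=S_n(f)-ES_n(f)$, $A=\sum_k|\hat f(k)|$ and
$M_p=\sum_k|k|^p|\hat f(k)|^2$. Then for all real $t$,
\begin{equation}\label{main}
\Big|Ee^{itX}-e^{-M_1t^2/2}\Big|\le
|t|\,\frac{\sqrt{M_3}}{n}+\frac{t^2}2\,A\sqrt{\frac{M_2}{n}} .
\end{equation}}

\noindent{\bf Proof of Theorem 1.} The function $f=g_L$ has Fourier coefficients
\[
\widehat{g_L}(k)=\frac1{\sqrt{2\pi}\,L}\,\hat g(k/L).
\]
The mean is given by \eqref{var}. Comparing Riemann sums with integrals, we get
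\[
M_1\to\sigma^2,\qquad A=O(1),\qquad M_2=O(L),\qquad M_3=O(L^2).
\]
So for fixed $t$ the right side of \eqref{main} is $O(\sqrt{L/n})$, and
$Ee^{itX}\to e^{-\sigma^2t^2/2}$. \hfill$\Box$

\medskip
\noindent{\bf Remark 2.} The global theorem follows too, for every fixed real
$f\in L^2$ with $M_1<\infty$. Apply \eqref{main} to a partial sum of the Fourier
series of $f$. By \eqref{var}, the rest of the series contributes a variance
that is small uniformly in $n$.

\medskip
\noindent{\bf Remark 3.} Lemma 1 is the Slater--Condon rule for one-particle
operators [Sl], [C]. Integrating by parts along the conjugate function of $f$
is Johansson's method [Jo1], [Jo2], in the circular form used in [La]. The
differential equation for the characteristic function is the Stein--Tikhomirov
argument [St], [Ti]. The cancellation in \eqref{key} below is akin to
Tomonaga's linearization of the energy at the Fermi points [To]. What we have
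not found elsewhere is the use of Lemma 1 to bound the remainder in the loop
equation. This step replaces the higher moments and the rigidity estimates.

\medskip
Sections 2 and 3 prove Lemma 1 and the Main Lemma, and so complete the proof of
Theorem 1. Section 4 carries the argument over to the other classical groups.
Section 5 deals with test functions that have not been periodized.

\section{Proof of Lemma 1}

For a set $J$ of $n$ indices, listed in some order, define $\Psi_J$ in the same
way as $\Psi=\Psi_I$. It is $(n!)^{-1/2}$ times a signed sum of $n!$ products
$\phi_{m_1}(\theta_1)\cdots\phi_{m_n}(\theta_n)$. Distinct products of this
form are orthonormal, so the $\Psi_J$ are orthonormal.

Each product in $\Psi$ contains every $\phi_m$, $m\in I$, exactly once. Summing
over the variable in which $B$ acts is therefore the same as summing over the
function on which it acts. Thus $\sum_jB_j\Psi$ is the sum over $m\in I$ of the
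normalized determinants in which the row $\phi_m$ is replaced by
$\sum_lb_{lm}\phi_l$. Expand in that row. The term $l=m$ gives $b_{mm}\Psi$,
and a term with $l\in I\setminus\{m\}$ has two equal rows and vanishes. What
remains is
\[
R=\sum_{m\in I,\ l\notin I}\pm\, b_{lm}\,\Psi_{(I\setminus\{m\})\cup\{l\}} .
\]
The index sets in this sum differ from one another and from $I$, which proves
\eqref{pyth}. \hfill$\Box$

\section{Proof of the Main Lemma}

Define a smooth real function $h$ on the circle, and an operator $B$, by
\begin{equation}\label{hB}
\hat h(k)=\frac in\sgn(k)\hat f(k),\qquad B\phi=f\phi+2h\phi'+h'\phi .
\end{equation}
In the basis \eqref{basis}, with $k=l-m$,
\[
b_{lm}=\hat f(k)+i(l+m)\hat h(k)=\hat f(k)\,\frac{n-\sgn(k)(l+m)}{n}.
\]
In particular $\sum_{m\in I}b_{mm}=n\hat f(0)=ES_n(f)$. Now let $m\in I$ and
$l\notin I$. If $l>n/2$, then $k>0$ and
\begin{equation}\label{key}
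|n-l-m|=\big|(\tfrac n2-m)-(l-\tfrac n2)\big|
\le(\tfrac n2-m)+(l-\tfrac n2)=k .
\end{equation}
The case $l<-n/2$ is symmetric. So $|b_{lm}|\le|k||\hat f(k)|/n$, and for each
$k$ there are at most $|k|$ such pairs $(l,m)$. By Lemma 1,
\begin{equation}\label{R}
R=\sum_jB_j\Psi-ES_n(f)\,\Psi\qquad\text{satisfies}\qquad
\|R\|\le\sqrt{M_3}/n .
\end{equation}

Since $f$ and $h$ are real, the product rule gives
\[
\re(\overline\Psi R)=X|\Psi|^2+
\sum_j\frac{\partial}{\partial\theta_j}\big(h(\theta_j)|\Psi|^2\big).
\]
Multiply by $e^{itX}$ and integrate by parts. There are no boundary terms,
because $X$, $h$ and $|\Psi|^2$ are $2\pi$-periodic. Writing $W=S_n(hf')$ and
using the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{stein}
\big|E[Xe^{itX}]-it\,E[We^{itX}]\big|\le\|\Psi\|\,\|R\|\le\sqrt{M_3}/n .
\end{equation}

The variable $W$ is nearly constant. Indeed, by \eqref{var}, Parseval's identity
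and the bound $|h|\le A/n$,
\begin{equation}\label{W}
EW=n\sum_k\hat h(k)\,\overline{ik\hat f(k)}=M_1,\qquad
\Var W\le n\|hf'\|^2\le\frac{A^2M_2}n .
\end{equation}
Let $\chi(t)=Ee^{itX}$, so that $\chi'(t)=iE[Xe^{itX}]$. By \eqref{stein} and
\eqref{W},
\[
|\chi'(t)+M_1t\chi(t)|\le\sqrt{M_3}/n+|t|\,A\sqrt{M_2/n}.
\]
Finally,
\[
\chi(t)-e^{-M_1t^2/2}
=\int_0^te^{-M_1(t^2-s^2)/2}\big(\chi'(s)+M_1s\chi(s)\big)\,ds ,
\]
and the exponential under the integral is at most $1$. This gives \eqref{main}.
\hfill$\Box$

\section{Orthogonal and symplectic groups}

A Haar distributed element of $SO(2n)$, $SO(2n+1)$ or $Sp(n)$ has eigenvalues
$e^{\pm i\theta_j}$ with $\theta_1,\dots,\theta_n\in[0,\pi]$, together with the
eigenvalue $1$ in the case of $SO(2n+1)$. The density of the angles is
proportional to $\prod_{j<k}(\cos\theta_j-\cos\theta_k)^2\prod_jw(\theta_j)^2$,
with $w$ as in the table below [We]. The following is Theorem 2 of [So], in the
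periodized form.

\medskip
\noindent{\bf Theorem 2.} {\it Assume \eqref{scale}, fix $0<\alpha<\pi$, and let
$f(\theta)=g_L(\theta-\alpha)+g_L(-\theta-\alpha)$. For each of the three
families, $ES_n(f)=\frac n{\pi L}\int_\R g(x)dx+o(1)$, and $S_n(f)-ES_n(f)$
converges in distribution to $\cN(0,\sigma^2)$.}

\medskip
Attach to each group an integer $N$ and $n$ functions:
\[
\begin{array}{c|c|c|l}
 & w(\theta) & N & \text{functions}\\ \hline
SO(2n) & 1 & 2n-1 & \cos m\theta,\quad m=0,1,\dots,n-1\\
SO(2n+1) & \sin(\theta/2) & 2n &
 \sin m\theta,\quad m=\frac12,\frac32,\dots,n-\frac12\\
Sp(n) & \sin\theta & 2n+1 & \sin m\theta,\quad m=1,2,\dots,n
\end{array}
\]
Let $\phi_m$ be these functions, normalized in $L^2[-\pi,\pi]$, and form $\Psi$
from them. They equal $w$ times polynomials in $\cos\theta$ of degrees
$0,\dots,n-1$. Hence, if we give the angles independent uniform signs, their
density on $[-\pi,\pi]^n$ is $\Psi^2$. The signs do not affect $S_n(u)$ when $u$
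is even.

\medskip
\noindent{\bf Lemma 2.} {\it For smooth real even $f$, in the notation of the
Main Lemma,
\[
\Big|Ee^{itX}-e^{-(n/N)M_1t^2/2}\Big|\le
|t|\,\frac{\sqrt{M_3}}N+t^2A\sqrt{\frac{M_2}N}.
\]}

\noindent{\bf Proof.} Let $V$ be the span of the $N$ exponentials used for
$U(N)$ in \eqref{basis}, and let $P$ be the orthogonal projection onto $V$. The
$\phi_m$ form an orthonormal basis of the even or of the odd part of $V$.
Suppose that $B$ preserves parity. Then $PB\phi_m$ is also the projection of
$B\phi_m$ onto the span of our $n$ functions, so Lemma 1 gives
\[
\|R\|^2=\sum_m\|(1-P)B\phi_m\|^2\le\big\|(1-P)B|_V\big\|_{\rm HS}^2 .
\]
Computed in the basis of exponentials, this squared Hilbert--Schmidt norm is
the value of $\|R\|^2$ for $U(N)$. In other words, the unitary bounds on $R$
remain valid with $N$ in place of $n$.

Take first for $B$ the multiplication by a real even $u$. Since
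$\phi_m^2=1\pm\cos2m\theta$ for $m>0$, we find
\begin{equation}\label{var2}
\begin{split}
ES_n(u)&=n\hat u(0)\pm\sum_{m>0}\hat u(2m),\\
\Var S_n(u)&\le\sum_k\min(|k|,N)|\hat u(k)|^2 ,
\end{split}
\end{equation}
where $m$ runs over the positive values in the table. There are at most $N$ of
these, so Cauchy--Schwarz gives $E|S_n(u)-n\hat u(0)|\le2\sqrt N\,\|u\|$.

Next define $h$ and $B$ by \eqref{hB}, with $N$ in place of $n$. Then $h$ is odd
and $B$ preserves parity. Also $\sum_mb_{mm}=ES_n(f)$, because
$\int(h\phi_m^2)'=0$. Hence \eqref{R} and \eqref{stein} hold with the bound
$\sqrt{M_3}/N$. Taking $u=hf'$ above, we can replace \eqref{W} by
\[
E\big|W-\tfrac nNM_1\big|\le2A\sqrt{M_2/N}.
\]
The differential inequality for $\chi$ is now integrated as in \S3.
\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem 2.} We have
$\hat f(k)=2\re\big(\widehat{g_L}(k)e^{-ik\alpha}\big)$. As before, $A=O(1)$,
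$M_2=O(L)$ and $M_3=O(L^2)$. Moreover,
\[
M_1=2\sum_k|k||\widehat{g_L}(k)|^2
+\frac1{\pi L}\re\sum_k\frac{|k|}L\,\hat g(k/L)^2e^{-2ik\alpha},
\]
\[
\sum_{m>0}\hat f(2m)
=\frac2{\sqrt{2\pi}\,L}\re\sum_{m>0}\hat g(2m/L)e^{-2im\alpha}.
\]
The functions $|t|\hat g(t)^2$ and $\hat g(t)$ have bounded variation, and
$e^{-2i\alpha}\ne1$. Summation by parts shows that both oscillating sums are
$O(1)$. Thus $\frac nNM_1\to\sigma^2$, and \eqref{var2} gives
$ES_n(f)=n\hat f(0)+O(1/L)$, where $\hat f(0)=\frac1{\pi L}\int_\R g$. Lemma 2
finishes the proof. \hfill$\Box$

\section{Test functions without periodization}

\noindent{\bf Proposition.} {\it Assume \eqref{scale}.

{\rm (a)} For $U(n)$, let $Y_n=\sum_jg(L\theta_j)$ with $\theta_j\in[-\pi,\pi)$,
and let $c_n=\frac1{2\pi}(g(\pi L)-g(-\pi L))$. Then
$EY_n=\frac n{2\pi}\int_{-\pi}^\pi g(L\theta)d\theta$. The variable $Y_n-EY_n$
converges in distribution to $\cN(0,\sigma^2)$ if and only if
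$c_n^2\log n\to0$.

{\rm (b)} For the groups of \S4, let $Y_n=\sum_jg(L(\theta_j-\alpha))$ with
$\theta_j\in[0,\pi]$ and $0<\alpha<\pi$. Then
$EY_n=\frac n\pi\int_0^\pi g(L(\theta-\alpha))d\theta+o(1)$, and $Y_n-EY_n$
always converges in distribution to $\cN(0,\sigma^2)$.}

\medskip
\noindent{\bf Proof.} On $[-\pi,\pi]$ put
\[
r(\theta)=g(L\theta)-g_L(\theta)-c_n\theta\ \ \text{in (a)},\qquad
r(\theta)=g(L(|\theta|-\alpha))-f(\theta)\ \ \text{in (b)},
\]
with $f$ as in Theorem 2. In both cases $r$ is Lipschitz and $r(\pi)=r(-\pi)$.
Its derivative involves only $c_n\to0$ and values of $Lg'$ at distances at
least a constant times $L$ from the origin, so $\|r'\|\to0$. By \eqref{var} and
\eqref{var2},
\[
\Var S_n(r)\le\|r'\|^2\to0,\qquad
|ES_n(r)-n\hat r(0)|\le\sum_{k\ne0}|\hat r(k)|\to0 .
\]
Part (b) now follows from Theorem 2.

In (a), the mean is given by \eqref{var}. Let $X_n=S_n(g_L)-ES_n(g_L)$ and
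$T_n=\sum_j\theta_j$. We have shown that $Y_n-EY_n=X_n+c_nT_n+o(1)$ in $L^2$.
The Fourier coefficients of the function $\theta$ have modulus $1/|k|$ for
$k\neq0$, so \eqref{var} gives $\Var T_n=2\log n+O(1)$. The condition
$c_n^2\log n\to0$ is therefore sufficient.

For necessity, which is not used anywhere else, we quote a theorem of Keating
and Snaith [K-S]. With the principal branch, the sum
$\sum_j\operatorname{Im}\log(1+e^{i\theta_j})$, divided by
$(\frac12\log n)^{1/2}$, converges in distribution to $\cN(0,1)$. This sum is
$T_n/2$. Suppose that $c_n^2\log n\to a\in(0,\infty]$ along a subsequence. If
$a=\infty$, then $Y_n-EY_n$ is not tight. If $a<\infty$, then $X_n$ and
$|c_n|T_n$ converge in distribution together with their second moments (for
$X_n$, use $\Var X_n\le M_1\to\sigma^2$ and Fatou's lemma). Hence
$(Y_n-EY_n)^2$ is uniformly integrable. Polarizing \eqref{var} gives
$|\Cov(X_n,T_n)|\le\sum_k|\widehat{g_L}(k)|=O(1)$, so
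$\Var Y_n\to\sigma^2+2a$. The limit cannot be $\cN(0,\sigma^2)$. \hfill$\Box$

\medskip
\noindent{\bf Remark 4.} The condition in (a) can fail: take $g(x)=0$ for
$x\le0$, $g(x)=e^{-x}$ for $x\ge1$, and $L=\log\log\log n$. So, for very slowly
growing $L$, the statement in [So] has to be understood in the periodized
sense. If $g$ has compact support, or if $L\ge n^\varepsilon$, the means in the
Proposition agree up to $o(1)$ with those in Theorems 1 and 2.

\end{document}
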